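# A short proof of the local time criterion for linear multifractional stable sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Peng and Xiao gave a necessary and sufficient condition for a linear multifractional stable sheet to have a square-integrable local time almost surely. We give a short, self-contained proof for all $\alpha\in(0,2]$. One volume computation replaces their induction on the number of parameters. A second-moment argument gives necessity in the almost sure sense, where the original argument gives it in mean square. We also give a short proof of their joint continuity theorem.

## 1. The results

Fix $\alpha\in(0,2]$, integers $N,d\ge1$, and $I=[a,b]^N$ with $0<a<b$. Let $H=(h_1,\dots,h_N)$ satisfy the hypotheses of [5]: for $s,t\in I$,
$$
0<m_l\le h_l(t)\le M_l<1,\qquad |H(s)-H(t)|\le C\sum_l\min\{|s_l-t_l|^{m_l},|s_l-t_l|^{M_l}\}.
$$
With $x_+^\gamma=x^\gamma$ for $x>0$ and $x_+^\gamma=0$ otherwise, put
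$$
k_h(u,r)=(u-r)_+^{h-1/\alpha}-(-r)_+^{h-1/\alpha},\qquad g_t(r)=\prod_{l=1}^N k_{h_l(t)}(t_l,r_l).
$$
Up to an irrelevant constant factor, the *linear multifractional stable sheet* is
$$
X(t)=\int_{\mathbb R^N}g_t\,d\mathcal M\in\mathbb R^d .
$$
The $d$ components of $\mathcal M$ are independent symmetric $\alpha$-stable random measures with Lebesgue control measure. They are Gaussian when $\alpha=2$. Lemma 2 shows that $X$ is continuous in probability, and we take a jointly measurable version.

Write $|A|$ for Lebesgue measure. A *local time* on $I$ is a density $L$ of the occupation measure $\mu=|\{t\in I:X(t)\in\cdot\,\}|$. Set
$$
Q(t)=\sum_{l=1}^N\frac1{h_l(t)} .
$$
The main theorem is the existence criterion [5, Theorem 2.4].

**Theorem 1.** *With the convention $1/0=\infty$, the following are equivalent.*

- **(i)** *$Q\ge d$ on $I$ and $\int_I(Q(t)-d)^{-1}dt<\infty$.*
- **(ii)** *$X$ has a local time $L$ on $I$ with $\mathbb E\int L(x)^2dx<\infty$.*
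- **(iii)** *Almost surely, $X$ has a local time $L\in L^2(\mathbb R^d)$ on $I$.*

We also reprove [5, Theorem 3.1]. Write $I_t=\prod_l[a,t_l]$.

**Theorem 2.** *If $\min_IQ>d$, then almost surely $X$ has local times $L(\cdot,t)$ on the boxes $I_t$ such that $L$ is continuous on $\mathbb R^d\times I$.*

The further result of [5], a modulus of continuity in the set variable, is not considered here.

### Previous work

For constant $H$, the criterion $Q>d$ is due to Xiao and Zhang [15] in the Gaussian case and to Ayache, Roueff and Xiao [1] in the stable case. Joint continuity is treated in [1, 2]. For variable $H$, sufficient conditions were given by Meerschaert, Wu and Xiao [11] for $\alpha=2$ and by Shen, Yu and Li [13] for $\alpha<2$. The case $\min Q=d$ was left open in [11, Remark 3.3]. Condition (i) is due to Ding, Peng and Xiao [5], whose proof is the only one I know in this generality.

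That proof imports increment estimates on small cubes from [11] and [13], and a three-regime estimate for a one-dimensional integral. It then replaces $d$ by a variable exponent and inducts on $N$, with a case analysis in both the base case and the inductive step.

### What is new

1. The three-regime estimate, the variable exponent, the induction and its cases are all replaced by the single computation (5). The increment estimate is proved directly, on all of $I$ and for all $\alpha$ at once.
2. The necessity argument in [5] rests on [6, Theorem 21.9], which characterizes (ii). An almost surely finite variable can have infinite mean, so the stated implication (iii)⇒(i) needs a further argument. Section 3.3 supplies it.
3. Theorem 2 is proved by conditioning and Burkholder's inequality. This avoids the Fourier moment formulas, the inverse-matrix estimates, and the separate treatment of $\alpha<1$ in [5].

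Several ideas are borrowed. Lemma 1 is a conditional form of one-sided local nondeterminism (compare [11, Lemma 2.4]), and the upper bound in Lemma 2 follows the idea of [11, Lemma 2.1]. The use of Plancherel's theorem is Berman's [3]. Computation (5) is an elementary substitute for the anisotropic polar coordinates used for constant $H$, for example in [10]. Section 3.3 uses truncated sojourn times, as in [14, 7], and ends with the argument of Jeulin's lemma [8]. Section 4 interpolates between coordinate directions as in [2], and its martingale step is in the spirit of stochastic sewing [9, 4]. No result of these papers is assumed. We use only textbook facts.

## 2. Two lemmas

Constants in $\lesssim$ and $\asymp$ depend only on $\alpha,N,d,I,H$. Write $\|f\|_\alpha=(\int|f|^\alpha)^{1/\alpha}$. This satisfies the triangle inequality up to a constant.

We use two basic properties of stable integrals [12, Chapter 3]. Integrals over disjoint sets are independent. Also, $\int f\,d\mathcal M$ has the law of $\|f\|_\alpha Z$, where
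$$
\mathbb E e^{i\langle\xi,Z\rangle}=\exp\Big(-\sum_{k=1}^d|\xi_k|^\alpha\Big).
$$
By Fourier inversion, $Z$ has a bounded Lipschitz density which is positive at $0$.

Let $\mathcal F^l_u$ be the completed $\sigma$-field generated by $\mathcal M$ on the half-space $\{r_l\le u\}$. Since $g_t$ vanishes on $\{r_l>t_l\}$, the vector $X(t)$ is $\mathcal F^l_{t_l}$-measurable.

**Lemma 1.** *Let $t\in I$ and $0\le u<t_l$. Given $\mathcal F^l_u$, the law of $X(t)$ is a translate of the law of $\sigma Z$, where*
$$
\sigma=\|g_t1_{\{r_l>u\}}\|_\alpha\gtrsim(t_l-u)^{h_l(t)} .
$$

*Proof.* Split the integral defining $X(t)$ at $r_l=u$. Integrating $|g_t|^\alpha$ over $u<r_l<t_l$ and $0<r_p<t_p$ for $p\neq l$ gives
$$
\sigma^\alpha\ge\frac{(t_l-u)^{\alpha h_l(t)}}{\alpha h_l(t)}\prod_{p\ne l}\frac{t_p^{\alpha h_p(t)}}{\alpha h_p(t)},
$$
and $t_p\ge a$. ∎

Define
$$
\rho(t,s)=\max_l|s_l-t_l|^{h_l(t)} .
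$$
Since $\min\{x^{m_l},x^{M_l}\}\le x^{h_l(t)}$ for all $x\geq0$, the hypotheses give
$$
|H(s)-H(t)|+|Q(s)-Q(t)|\lesssim\rho(t,s).\tag{1}
$$
Let $s\ne t$, and let $l$ attain the maximum in $\rho=\rho(t,s)$. By (1), $|s_l-t_l|^{h_l(s)}=\rho^{1+O(\rho)}$. As $\rho|\log\rho|$ is bounded,
$$
|s_l-t_l|^{h_l(s)}\asymp|s_l-t_l|^{h_l(t)}=\rho(t,s)\qquad\text{for this }l.\tag{2}
$$
In particular $\rho(s,t)\gtrsim\rho(t,s)$, and by symmetry $\rho(s,t)\asymp\rho(t,s)$.

**Lemma 2.** *For all $s,t\in I$, $\ \|g_s-g_t\|_\alpha\asymp\rho(t,s)$.*

*Proof.* For the lower bound, take $l$ as in (2). On $\{r_l>\min(s_l,t_l)\}$ one of the two kernels vanishes, and Lemma 1 applies to the other.

For the upper bound, let $m=\min m_l$ and $M=\max M_l$. For $u\in[a,b]$ put
$$
G_u(r)=\sup_{m\le h\le M}\big(|k_h(u,r)|+|\partial_hk_h(u,r)|\big).
$$
This vanishes for $r>u$. Directly in the first range, and by the mean value theorem in the second,
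$$
G_u(r)\lesssim
\begin{cases}
\sum_{z\in\{0,u\}}|r-z|^{m-1/\alpha}\big(1+\big|\log|r-z|\big|\big),&-1\le r<u,\\[2pt]
|r|^{M-1-1/\alpha}(1+\log|r|),&r<-1 .
\end{cases}
$$
Since $m>0$ and $M<1$, we get $\|G_u\|_\alpha\lesssim1$. Hence, for $h,h'\in[m,M]$,
$$
\|k_h(u,\cdot)\|_\alpha\lesssim1,\qquad\|k_h(u,\cdot)-k_{h'}(u,\cdot)\|_\alpha\lesssim|h-h'| .
$$
By translation and scaling,
$$
\|k_h(u,\cdot)-k_h(v,\cdot)\|_\alpha=(|u-v|/a)^h\,\|k_h(a,\cdot)\|_\alpha\lesssim|u-v|^h .
$$
Change the $N$ factors of $g_t$ into those of $g_s$ one at a time. This gives
$$
\|g_s-g_t\|_\alpha\lesssim\sum_l\big(|s_l-t_l|^{h_l(t)}+|h_l(s)-h_l(t)|\big)\lesssim\rho(t,s).\qquad∎
$$

## 3. Proof of Theorem 1

### 3.1. The volume computation

For $0\le\varepsilon\le1/2$, set
$$
K_\varepsilon(t,s)=\max\{\varepsilon,\rho(t,s)\}^{-d},\qquad F_\varepsilon(t)=\int_\varepsilon^1r^{Q(t)-d-1}dr .
$$
Then $F_0(t)=1/(Q(t)-d)$ if $Q(t)>d$, and $F_0(t)=\infty$ otherwise. Since $Q$ is continuous,
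$$
\text{(i)}\iff\int_IF_0(t)\,dt<\infty .\tag{3}
$$
By Tonelli's theorem, for every Borel set $A\subset I$,
$$
\int_AK_\varepsilon(t,s)\,ds=d\int_\varepsilon^\infty|\{s\in A:\rho(t,s)<r\}|\,r^{-d-1}dr .\tag{4}
$$
The set $\{s:\rho(t,s)<r\}$ is a box centred at $t$ with half-sides $r^{1/h_l(t)}$. Its intersection with $I$ has volume $\asymp\min(r,1)^{Q(t)}$. Therefore, uniformly in $t\in I$ and $\varepsilon$,
$$
\int_IK_\varepsilon(t,s)\,ds\asymp F_\varepsilon(t)+1\asymp F_\varepsilon(t).\tag{5}
$$

### 3.2. Proof of (i)⇔(ii)⇒(iii)

We have
$$
\mathbb E|\hat\mu(\xi)|^2=\int_I\int_I\exp\Big(-\|g_s-g_t\|_\alpha^\alpha\sum_k|\xi_k|^\alpha\Big)ds\,dt .
$$
Integrate in $\xi$, then apply Lemma 2 and (5) with $\varepsilon=0$:
$$
\mathbb E\int|\hat\mu(\xi)|^2d\xi\asymp\int_I\int_I\|g_s-g_t\|_\alpha^{-d}\,ds\,dt\asymp\int_IF_0(t)\,dt .
$$
By Plancherel's theorem and (3), (i) is equivalent to (ii). Clearly (ii) implies (iii).

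### 3.3. Proof of (iii)⇒(i)

Consider the maximal function
$$
\mu^*(x)=\sup_{\varepsilon>0}\varepsilon^{-d}\mu\{y:|y-x|\le\varepsilon\}.
$$
We show that $\mu^*(X(t))$ is at least of order $F_0(t)$ with probability bounded below. To leave room at the boundary, put $\ell(t)=1+\max_l|\log(b-t_l)|$. This function is integrable on $I$.

**Claim.** *There is $c>0$ such that, for every interior point $t$ of $I$ and every finite $R$ with $\ell(t)\le R\le F_0(t)$,*
$$
\mathbb P\big(\mu^*(X(t))\ge cR\big)\ge c .
$$

*Proof.* Put $\varepsilon=e^{-2R}$ and $A=\prod_l[t_l,\,t_l+e^{-R/h_l(t)}]$. Since $R\ge\ell(t)$, we have $A\subset I$. Define
$$
E_s=\{|X(s)-X(t)|\le\varepsilon\},\qquad W=\varepsilon^{-d}\int_A1_{E_s}\,ds\le\mu^*(X(t)).
$$
Let $q=Q(t)-d$ and $J=\int_{e^{-2R}}^{e^{-R}}r^{q-1}dr$. The assumption $R\le F_0(t)$ means that $q\le1/R$. Hence
$$
J\ge e^{-2}R,\qquad F_\varepsilon(t)=(1+e^{qR})J\le(1+e)J .
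$$
For $s\in A$ and $\varepsilon\le r\le1$, (1) gives $r^{Q(s)-Q(t)}\le\exp(CRe^{-R})\lesssim1$. So
$$
F_\varepsilon(s)\lesssim J\qquad\text{for all }s\in A.\tag{6}
$$

*First moment.* We have $\mathbb P(|\sigma Z|\le\varepsilon)\asymp\min(1,\varepsilon/\sigma)^d$, so Lemma 2 gives $\mathbb P(E_s)\asymp\varepsilon^dK_\varepsilon(t,s)$. For $r\le e^{-R}$, the set $\{s\in A:\rho(t,s)<r\}$ has volume $r^{Q(t)}$. Thus (4) gives $\mathbb EW\gtrsim J$.

*Second moment.* For distinct $s,s'\in A$, choose $l$ as in (2) for this pair. Suppose that $s_l<s'_l$. Since $t_l\le s_l$, both $X(t)$ and $X(s)$ are $\mathcal F^l_{s_l}$-measurable. Lemma 1, (2) and the boundedness of the density of $Z$ give
$$
\mathbb P(E_{s'}\mid\mathcal F^l_{s_l})\lesssim\varepsilon^dK_\varepsilon(s,s').
$$
If $s'_l<s_l$, the same holds with $s$ and $s'$ exchanged. In either case,
$$
\varepsilon^{-2d}\,\mathbb P(E_s\cap E_{s'})\lesssim K_\varepsilon(t,s)K_\varepsilon(s,s')+K_\varepsilon(t,s')K_\varepsilon(s',s).
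$$
Integrating over $A\times A$ and using (5) and (6), we get
$$
\mathbb EW^2\lesssim\int_AK_\varepsilon(t,s)F_\varepsilon(s)\,ds\lesssim J^2 .
$$
By the Paley–Zygmund inequality,
$$
\mathbb P\big(W\ge\tfrac12\mathbb EW\big)\ge\frac{(\mathbb EW)^2}{4\,\mathbb EW^2}\gtrsim1 .
$$
Since $\mathbb EW\gtrsim J\gtrsim R$, the Claim follows. ∎

Now assume (iii). The Hardy–Littlewood maximal inequality states that $\|\mu^*\|_2\lesssim\|L\|_2$. So almost surely
$$
S:=\int_I\mu^*(X(t))\,dt=\int\mu^*(x)L(x)\,dx\lesssim\|L\|_2^2<\infty .
$$
Choose $\Lambda<\infty$ with $\mathbb P(S>\Lambda)\le c/2$. The event in the Claim then meets $\{S\le\Lambda\}$ in a set of probability at least $c/2$. Taking the supremum over the admissible $R$ gives
$$
\mathbb E\big[1_{\{S\le\Lambda\}}\mu^*(X(t))\big]\ge\tfrac12c^2F_0(t)
$$
at every interior $t$ with $F_0(t)\ge\ell(t)$. The left side has integral at most $\Lambda$ over $I$. Hence
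$$
\int_IF_0\le\frac{2\Lambda}{c^2}+\int_I\ell<\infty ,
$$
which is (i) by (3). Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

This section is independent of Section 3. For a box $B\subset I$ and $f\in C_c(\mathbb R^d)$, put
$$
\mu_B(f)=\int_Bf(X(t))\,dt .
$$
Write $\|Y\|_{L^n}=(\mathbb E|Y|^n)^{1/n}$. Constants may now also depend on the integer $n$.

**Step 1.** *There is $\theta\in(0,1)$ such that, for all $n$,*
$$
\|\mu_B(f)\|_{L^n}\lesssim\|f\|_1|B|^\theta .\tag{7}
$$

By uniform continuity, $I$ splits into finitely many cubes on each of which the maxima $\bar h_l=\max h_l$ satisfy $\bar Q:=\sum_l1/\bar h_l>d$. It suffices to treat $f\ge0$ and a box $B=\prod_l[u_l,u_l+w_l]$ inside one such cube, with $\theta=1-d/\bar Q$. The smallest of these exponents then works for all boxes.

Take $t^1,\dots,t^n\in B$. Outside a null set, the numbers $u_l,t^1_l,\dots,t^n_l$ are distinct for each $l$. Let $\delta_{l,j}$ be the distance from $t^j_l$ to the next smaller one. Fix $l$ and apply Lemma 1 successively, in decreasing order of the $l$-th coordinate. This gives
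$$
\mathbb E\prod_jf(X(t^j))\lesssim\|f\|_1^n\prod_j\delta_{l,j}^{-d\bar h_l}.
$$
The geometric mean of these $N$ bounds, with weights $1/(\bar h_l\bar Q)$, is $\|f\|_1^n\prod_{l,j}\delta_{l,j}^{\theta-1}$. For each ordering of each coordinate, use the gaps as variables. The integral over $B^n$ is then at most $\|f\|_1^n\prod_l n!\,(w_l^\theta/\theta)^n$. This proves (7).

**Step 2.** *Let $\kappa=\theta/(4d+8)$ and $n\ge2/\theta$. If $\int f=0$, $\|f\|_1\le2$, and the support of $f$ has diameter at most $\varepsilon$, then*
$$
\|\mu_B(f)\|_{L^n}\lesssim\varepsilon^\kappa .\tag{8}
$$

Put $\eta=\varepsilon^{1/(d+2)}$. By (7), we may assume $\eta\le\min(1,a/2)$. Cut $B$ into the $O(1/\eta)$ nonempty slices $B_j=B\cap\{j\eta<t_1\le(j+1)\eta\}$, and set
$$
Y_j=\mu_{B_j}(f),\qquad D_j=\mathbb E\big[Y_j\mid\mathcal F^1_{(j-1)\eta}\big].
$$
For $t\in B_j$, Lemma 1 applies with $u=(j-1)\eta$ and gives $\sigma\gtrsim\eta$. So the conditional density of $X(t)$ has Lipschitz constant $\lesssim\eta^{-d-1}$. Since $\int f=0$, we obtain the deterministic bound
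$$
\sum_j|D_j|\lesssim\varepsilon\eta^{-d-1}\sum_j|B_j|\lesssim\eta .
$$

The variable $Y_j$ is $\mathcal F^1_{(j+1)\eta}$-measurable. Hence the $Y_j-D_j$ are martingale differences along even $j$, and also along odd $j$. Burkholder's inequality states that $\|\sum\Delta_j\|_{L^n}\lesssim\|(\sum\Delta_j^2)^{1/2}\|_{L^n}$ for martingale differences $\Delta_j$. Combining it with $\sum_jY_j^2\le\mu_B(|f|)\max_j|Y_j|$ and Cauchy–Schwarz gives
$$
\|\mu_B(f)\|_{L^n}\lesssim\eta+\|\mu_B(|f|)\|_{L^n}^{1/2}\,\big\|\max_j|Y_j|\big\|_{L^n}^{1/2}.
$$
By (7), the first norm on the right is bounded, and
$$
\mathbb E\max_j|Y_j|^n\le\sum_j\mathbb E|Y_j|^n\lesssim\eta^{n\theta-1}\le\eta^{n\theta/2}.
$$
Thus $\|\mu_B(f)\|_{L^n}\lesssim\eta^{\theta/4}=\varepsilon^\kappa$.

**Step 3.** Let $\phi_\varepsilon$ be a continuous probability density supported in $\{|x|\le\varepsilon\}$, and put
$$
L_\varepsilon(x,t)=\mu_{I_t}\big(\phi_\varepsilon(\cdot-x)\big).
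$$
The sets $I_t$ and $I_s$ differ by at most $N$ boxes, each of volume $\lesssim|t-s|$. So (7) and (8) give, for all large $n$,
$$
\|L_\varepsilon(x,t)-L_{\varepsilon'}(y,s)\|_{L^n}\lesssim(|x-y|+\varepsilon+\varepsilon')^\kappa+|t-s|^\theta .
$$
Hence $L_\varepsilon(x,t)$ converges in $L^n$ as $\varepsilon\to0$, uniformly in $(x,t)$. The limit $L$ satisfies the same bound with $\varepsilon=\varepsilon'=0$. Taking $n\kappa>N+d$, Kolmogorov's continuity theorem gives a continuous version of $L$.

For $\psi\in C_c(\mathbb R^d)$ we have $\int\psi(x)L_\varepsilon(x,t)\,dx=\mu_{I_t}(\psi*\phi_\varepsilon)$. Letting $\varepsilon\to0$ gives
$$
\int\psi(x)L(x,t)\,dx=\mu_{I_t}(\psi)\qquad\text{almost surely}.
$$
This holds simultaneously for countable dense families of $t$ and $\psi$, and then for all $t$ and $\psi$ by continuity. So $L(\cdot,t)$ is a local time on $I_t$ for every $t\in I$. ∎

## References

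1. A. Ayache, F. Roueff, Y. Xiao, Joint continuity of the local times of linear fractional stable sheets. *C. R. Acad. Sci. Paris, Ser. I* 344 (2007), 635–640.
2. A. Ayache, D. Wu, Y. Xiao, Joint continuity of the local times of fractional Brownian sheets. *Ann. Inst. H. Poincaré Probab. Statist.* 44 (2008), 727–748.
3. S. M. Berman, Local times and sample function properties of stationary Gaussian processes. *Trans. Amer. Math. Soc.* 137 (1969), 277–299.
4. O. Butkovsky, K. Lê, L. Mytnik, Stochastic equations with singular drift driven by fractional Brownian motion. arXiv:2302.11937.
5. Y. Ding, Q. Peng, Y. Xiao, Linear multifractional stable sheets in the broad sense: existence and joint continuity of local times. *Bernoulli* 29 (2023), doi:10.3150/22-BEJ1479. arXiv:2106.13331.
6. D. Geman, J. Horowitz, Occupation densities. *Ann. Probab.* 8 (1980), 1–67.
7. Y. Hakiki, C. Y. Lee, Y. Xiao, Polarity of points for Gaussian random fields in critical dimension. arXiv:2604.08129.
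8. T. Jeulin, Sur la convergence absolue de certaines intégrales. *Séminaire de Probabilités XVI*, Lecture Notes in Math. 920 (1982), 248–256.
9. K. Lê, A stochastic sewing lemma and applications. *Electron. J. Probab.* 25 (2020). arXiv:1810.10500.
10. C. Y. Lee, Y. Xiao, Local times of anisotropic Gaussian random fields and stochastic heat equation. arXiv:2308.13732.
11. M. Meerschaert, D. Wu, Y. Xiao, Local times of multifractional Brownian sheets. *Bernoulli* 14 (2008), 865–898.
12. G. Samorodnitsky, M. S. Taqqu, *Stable Non-Gaussian Random Processes*. Chapman & Hall, 1994.
13. G. Shen, Q. Yu, Y. Li, Local times of linear multifractional stable sheets. *Appl. Math. J. Chinese Univ.* 35 (2020), 1–15.
14. M. Talagrand, Multiple points of trajectories of multiparameter fractional Brownian motion. *Probab. Theory Related Fields* 112 (1998), 545–563.
15. Y. Xiao, T. Zhang, Local times of fractional Brownian sheets. *Probab. Theory Related Fields* 124 (2002), 204–226.
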